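\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\KK}{K\!K}
\newcommand{\bE}{\mathtt{E}}
\newcommand{\bS}{\mathtt{S}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\title{A short proof of the Kasparov product formula\\
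for submersions of open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Dungen proved that, on a submersion of possibly incomplete Riemannian
manifolds, the Kasparov product of a regular vertically elliptic operator with
an elliptic operator on the base is given by their tensor sum. We give a short
proof under the same hypotheses. Both conditions of Connes and Skandalis are
derived from one elementary inequality for the bounded transform. The key point
is that, once the connection condition is known, the positivity condition is
unchanged by rescaling the vertical operator. Local lower bounds therefore
suffice, however badly their constants grow. The proof needs no localised
representatives, modular cycles, interpolation or pseudodifferential operators.
\end{abstract}

\section{Introduction}

A first-order elliptic differential operator on a manifold $M$ only has to be
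symmetric in order to define a class in $\KK(C_0(M),\C)$. This was shown by
Baum, Douglas and Taylor \cite{BDT89}, and Higson \cite{Hig89} proved that the
external product of two such classes is given by the tensor sum of the
operators.

This article is about the internal product. Let $\pi\colon M\to B$ be a
submersion, let $D_V$ be a regular symmetric vertically elliptic operator on
$M$, and let $D_B$ be a symmetric elliptic operator on $B$. The main theorem of
Van den Dungen's article \cite[Theorem 4.7]{vdD18} is the formula
\begin{equation}\label{eq:main}
[D_V\hot1+1\hot_\nabla D_B]=[D_V]\hot_{C_0(B)}[D_B]\in\KK(C_0(M),\C).
\end{equation}
Neither the base nor the fibres need be compact or complete. For compact
fibres, the factorisation of Dirac operators had been obtained by Kaad and Van
Suijlekom \cite{KS18,KS20}, who extended Kucerovsky's criterion \cite{Kuc97} by
means of modular cycles \cite{KS19} to allow an incomplete base.

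The obstacle to \eqref{eq:main} is the positivity condition of Connes and
Skandalis \cite{CS84}. Write $D$ for the tensor sum and $S=D_V\hot1$. Then
$DS+SD$ is bounded below over each compact subset of $M$, but not uniformly. We
know of two proofs of \eqref{eq:main}: the original one, and its noncommutative
generalisation \cite{vdD20}. Both obtain uniformity by building a new
representative of $[D_V]$. Following Higson, they cut $D_V$ into infinitely many
pieces; each piece is then rescaled separately, and the bounded transforms are
glued together. One must compare the result with $D_V$, and one must estimate
each piece. In \cite[\S3]{vdD18} the latter step expands a double resolvent
integral into eleven terms, and calls on an interpolation inequality and on
commutator bounds for $(1+D^2)^{1/2}$.

We show that no gluing is needed. Let $F$ represent $[D]$. By the connection
condition, $F$ graded-commutes modulo compact operators with $k\hot1$, for every
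compact operator $k$ on the Hilbert module of $D_V$. Replacing $D_V$ by
$\alpha D_V$ changes its bounded transform locally by such an operator $k$. So
the anticommutator in the positivity condition is, locally and modulo compact
operators, \emph{independent of $\alpha>0$}. It is therefore enough to bound it
below by $-c\alpha$ over each compact set, with any constant $c$, and to let
$\alpha\to0$.

Section~\ref{sec:classes} recalls how the classes in \eqref{eq:main} are
defined, and represents them by self-adjoint extensions. This material is known;
we include proofs so that nothing has to be quoted from \cite{vdD18,vdD20}.
Section~\ref{sec:positivity} proves the elementary inequality
(Lemma~\ref{lem:key}) and applies it twice to get the bound $-c\alpha$. In
Section~\ref{sec:product}, the same inequality gives the connection condition,
and \eqref{eq:main} follows (Theorem~\ref{thm:main}). Terms of order zero can be
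carried along at no cost, so the factorisation of the Dirac operator in
Section~\ref{sec:Dirac} is a special case. Apart from textbook facts on elliptic
operators and Hilbert modules, we use two results: Hilsum's theorem, which
defines the classes, and the Connes--Skandalis description of the product.

Several ingredients come from earlier work. Lemma~\ref{lem:key} is essentially
the resolvent computation behind Kucerovsky's theorem \cite{Kuc97}, and its
two-sided use is a form of the commutator estimates of \cite{BJ83,SWW98}.
Rescaling to make a lower bound small is familiar from
\cite{Kuc97,KS19,vdD18}. Lemma~\ref{lem:estimate} is the argument of
\cite{KS20}. Keeping its term $\|Sw\|^2$ to absorb cut-off errors is the idea of
the `strong local positivity condition' of \cite{vdD20}. The commutation
property of connections is from \cite[Appendix A]{CS84}. Our contribution is to
use this property to pass to the limit $\alpha\to0$, and to place the cut-offs
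so that no bounded transform of a cut-off operator ever occurs.

\subsection{Notation}

Manifolds have no boundary. Vector bundles are hermitian and
$\mathbb Z_2$-graded. We write $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. The relation
$x\sim y$ means that $x-y$ is compact, and $x\gtrsim y$ means that $x-y$ is
positive in the Calkin algebra. For a regular operator $P$ we put
$F_P=P(1+P^*P)^{-1/2}$. The rank-one operator $\xi\la\zeta|\,\cdot\,\ra$ on a
Hilbert module is denoted by $\theta_{\xi,\zeta}$. Our reference for regular
operators is \cite[Chapters 9 and 10]{Lan95}.

\section{Vertical operators and their KK-classes}\label{sec:classes}

Let $\pi\colon M\to B$ be a surjective submersion of Riemannian manifolds, with
fibres $M_b$, and let $\bE\to M$ be a vector bundle. Integration over the fibres
gives a $C_0(B)$-valued inner product on $\Gamma_c^\infty(M,\bE)$. The
completion is a Hilbert module $X$, with evaluation maps
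$\ev_b\colon X\to L^2(M_b,\bE)$.

A first-order differential operator $P$ on $\bE$ is \emph{vertical} if it
commutes with $C^\infty(B)$. It then restricts to operators $P_b$ on the fibres,
and it is \emph{vertically elliptic} if these are elliptic. In that case
elliptic regularity and G\aa rding's inequality \cite[Chapter 10]{HR00} say the
following. If $v\in L^2(M_b,\bE)$ is supported in a compact set $K\subset M$ and
$P_bv\in L^2$, then $v$ is of Sobolev class $H^1$, and
\begin{equation}\label{eq:Garding}
\|v\|_{H^1(M_b)}\le C_K\big(\|v\|+\|P_bv\|\big).
\end{equation}
The constant can be chosen independently of $b$, because $K$ is compact and the
coefficients of $P$ are smooth on $M$.

\begin{assumption}\label{ass:vertical}
The first-order differential operator $P$ is odd, symmetric and vertically
elliptic. Its closure on $X$ is again written $P$. For every $b\in B$, the space
$\ev_b(\Dom P^*)$ is a core for $P_b^*$.
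\end{assumption}

If $B$ is a point, the core condition is automatic. So this section also applies
to every odd symmetric elliptic first-order operator.

\subsection{The class of a vertical operator}

\begin{thm}[{\cite[Theorem 3.2]{Hil10}; see also \cite[\S2]{KS19}}]
\label{thm:Hilsum}
Let $P$ be an odd regular symmetric operator on $X$. Suppose, for all
$f\in C_c^\infty(M)$, that $f\Dom P^*\subset\Dom P$, that $[P,f]$ is bounded,
and that $f(1+P^*P)^{-1}$ is compact. Then $(X,F_P)$ is a Kasparov
$C_0(M)$-$C_0(B)$-module.
\end{thm}

The class of this module is denoted by $[P]$. For a first-order differential
operator $[P,f]$ is clearly bounded, and the next lemma provides the other
hypotheses (cf.\ \cite[\S2]{KS20} and \cite[\S2]{vdD18}).

\begin{lem}\label{lem:standard}
Let $P$ satisfy Assumption~\ref{ass:vertical}, and let $f\in C_c^\infty(M)$.
\begin{enumerate}
\item $P$ is regular.
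\item $f\Dom P^*\subset\Dom P$.
\item If an adjointable operator $R$ on $X$ maps $X$ boundedly into $\Dom P^*$
(with the graph norm), then $fR$ is compact.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The pairs $(\xi-P^*\zeta,\,P\xi+\zeta)$, with $\xi\in\Dom P$ and
$\zeta\in\Dom P^*$, form an orthogonal sum of two closed submodules of
$X\oplus X$. By the core condition this sum is dense in every fibre. By a
partition of unity on $B$ it is dense, and hence equal to $X\oplus X$. Writing
$(\psi,0)$ in this form gives $\psi=(1+P^*P)\xi$, so $1+P^*P$ is surjective.

(2) We may assume that $f$ is supported in a product chart $U\times V$, where
$U$ is a Euclidean ball and $V\subset B$, and that this chart is precompact in a
larger one over which $\bE$ is trivial. After absorbing the fibre density into
the trivialisation, the space $C_0(V,L^2(U))$ of vector-valued functions is a
submodule of $X$. Let $\zeta\in\Dom P^*$ and $v=f\zeta$. Both $v_b$ and
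$P_bv_b=(fP^*\zeta+[P,f]\zeta)_b$ are $L^2$-continuous in $b$. Each $v_b$ lies in
$H^1_0(U)$, so $P_{b'}v_b\to P_bv_b$ as $b'\to b$. Now \eqref{eq:Garding},
applied to $P_{b'}$ and $v_{b'}-v_b$, shows that $v_b$ is $H^1$-continuous in
$b$. By \eqref{eq:Garding} again, we obtain a bounded map
\[
f\colon\Dom P^*\to C_0(V,H^1_0(U)).
\]
The space on the right lies in $\Dom P$, since $C_c^\infty(U\times V)$ is dense
in it and its norm dominates the graph norm.

(3) Choose an orthonormal basis $(e_j)$ of $L^2(U)$, and a real $g\in C_c(V)$
with $g=1$ on $\pi(\supp f)$. On the range of $f$, the operator
$q_n=\sum_{j\le n}\theta_{e_jg,e_jg}$ acts fibrewise as the projection $p_n$
onto the span of $e_1,\dots,e_n$. By Rellich's lemma,
$\|1-p_n\|_{H^1_0\to L^2}\to0$. Hence $q_nfR\to fR$ in norm.
\end{proof}

\subsection{A self-adjoint representative}

An odd regular symmetric operator always has a self-adjoint extension
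(cf.\ \cite{BDT89}). Let $P^+$ be the part of $P$ that maps $X^+$ to $X^-$, and
put
\[
\hat P=\begin{pmatrix}0&(P^+)^*\\P^+&0\end{pmatrix}.
\]
Since $P^+$ is regular, $\hat P$ is regular and self-adjoint. We have
$P\subset\hat P\subset P^*$, so $C_c^\infty(M)$ preserves $\Dom\hat P$ by
Lemma~\ref{lem:standard}(2).

\begin{lem}\label{lem:extension}
Let $P$ satisfy Assumption~\ref{ass:vertical}. Then $(X,F_{\hat P})$ is a
Kasparov module representing $[P]$, and $fh(\hat P)$ is compact for all
$f\in C_c^\infty(M)$ and $h\in C_0(\R)$.
\end{lem}
\begin{proof}
The odd self-adjoint operator $F_{\hat P}$ equals $F_P$ on $X^+$, and therefore
equals $F_P^*$ on $X^-$. As $f(F_P-F_P^*)\sim0$ for all $f\in C_0(M)$, it is a
locally compact perturbation of $F_P$. The second claim follows from
Lemma~\ref{lem:standard}(3) with $R=(\hat P\pm i)^{-1}$, because the functions
$(x\pm i)^{-1}$ generate $C_0(\R)$.
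\end{proof}

\section{Local positivity from a single inequality}\label{sec:positivity}

\begin{lem}\label{lem:key}
Let $A$ be a self-adjoint operator and $Q$ a symmetric operator on a Hilbert
space, with $\Dom A\subset\Dom Q$. Suppose that $c\ge0$ and that
$\Re\la Au|Qu\ra\ge-c\|u\|^2$ for all $u\in\Dom A$. Then, for all $u\in\Dom Q$,
\[
\Re\la F_Au|Qu\ra\ \ge\ -c\,\la u|(1+A^2)^{-1/2}u\ra\ \ge\ -c\|u\|^2 .
\]
\end{lem}
\begin{proof}
Let $m=1+t^2$ and $v=(m+A^2)^{-1}u$. Then $v$ and $w=Av$ lie in $\Dom A$, and
$u=mv+Aw$. By symmetry of $Q$,
\[
\Re\la Av|Qu\ra=m\Re\la Av|Qv\ra+\Re\la Qw|Aw\ra
\ge-c\big(m\|v\|^2+\|Av\|^2\big)=-c\la u|v\ra .
\]
Integrate over $t$, using the spectral theorem and
$\frac2\pi\int_0^\infty(1+t^2+x^2)^{-1}dt=(1+x^2)^{-1/2}$.
\end{proof}

For the rest of this section we fix a smooth positive measure on $M$ and work in
the following setting.

\begin{assumption}\label{ass:local}
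Let $D$ and $S$ be symmetric first-order differential operators on $\bE\to M$,
with $D$ elliptic. Let $\hat D$ and $\hat S$ be self-adjoint extensions on
$L^2(M,\bE)$, such that $C_c^\infty(M)$ preserves $\Dom\hat S$. For every compact
$K\subset M$ there is a constant $c_K\ge0$ such that all smooth sections $w$
supported in $K$ satisfy
\begin{equation}\label{eq:local}
\Re\la Dw|Sw\ra\ge\tfrac12\|Sw\|^2-c_K\|w\|^2 .
\end{equation}
\end{assumption}

The extensions are restrictions of $D^*$ and $S^*$. They therefore act as $D$
and $S$ in the sense of distributions, and in particular they obey the Leibniz
rule.

\begin{prop}\label{prop:local}
Put $F=F_{\hat D}$. For every real $\phi\in C_c^\infty(M)$ there is a constant
$c\ge0$ such that
\[
\{F_{\alpha\hat S},\phi F\phi\}\ge-2c\alpha\qquad\text{for all }\alpha>0 .
\]
\end{prop}
\begin{proof}
Choose a real $\rho\in C_c^\infty(M)$ with $\rho=1$ near $\supp\phi$, and a
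compact neighbourhood $K$ of $\supp\rho$. The operator $Q=\rho\hat S\rho$ is
symmetric on the domain $\{u:\rho u\in\Dom\hat S\}$.

Let $u\in\Dom\hat D$. By elliptic regularity, $w=\rho u$ is an $H^1$-limit of
smooth sections supported in $K$. So $u\in\Dom Q$, and \eqref{eq:local} holds
for $w$. Hence
\begin{align*}
\Re\la\hat Du|Qu\ra&=\Re\la Dw|Sw\ra-\Re\la[D,\rho]u|Sw\ra\\
&\ge-c_K\|w\|^2-\tfrac12\|[D,\rho]u\|^2\ \ge\ -c_1\|u\|^2 ,
\end{align*}
with $c_1$ independent of $u$. Lemma~\ref{lem:key} gives
$\Re\la Fu|Qu\ra\ge-c_1\|u\|^2$ for all $u\in\Dom Q$.

Now let $u\in\Dom\hat S$. Then $\phi u\in\Dom Q$ and
$Q\phi u=\phi\hat Su+[S,\phi]u$. Hence
\[
\Re\la\hat Su|\phi F\phi u\ra
=\Re\la Q\phi u|F\phi u\ra-\Re\la[S,\phi]u|F\phi u\ra\ge-c\|u\|^2 ,
\]
where $c=c_1\|\phi\|^2+\|[S,\phi]\|\,\|\phi\|$. Multiply by $\alpha$, and apply
Lemma~\ref{lem:key} to $\alpha\hat S$ and the bounded operator $\phi F\phi$.
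\end{proof}

\section{The product formula}\label{sec:product}

Let $D_V$ be an operator on $\bE_V\to M$ satisfying
Assumption~\ref{ass:vertical}, with Hilbert module $X$. Let $D_B$ be an odd
symmetric elliptic first-order operator on $\bE_B\to B$, with symbol
$\sigma_B(dg)=[D_B,g]$. We put
\[
\bE=\bE_V\hot\pi^*\bE_B,\qquad \mH_B=L^2(B,\bE_B),\qquad
\mH=X\hot_{C_0(B)}\mH_B=L^2(M,\bE),
\]
where we integrate first over the fibres and then over $B$. For $\xi\in X$,
define $T_\xi\colon\mH_B\to\mH$ by $T_\xi\eta=\xi\hot\eta$. We have
$\|T_\xi\|\le\|\xi\|$ and $T_\xi T_\zeta^*=\theta_{\xi,\zeta}\hot1$.

\begin{thm}[{\cite[Theorem A.3]{CS84}}]\label{thm:CS}
Let $(X,F_V)$, $(\mH_B,F_B)$ and $(\mH,F)$ be Kasparov modules with self-adjoint
operators, for the pairs $(C_0(M),C_0(B))$, $(C_0(B),\C)$ and $(C_0(M),\C)$
respectively. Then $[F]=[F_V]\hot_{C_0(B)}[F_B]$, provided the following hold.
\begin{description}
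\item[Connection condition:] $FT_\xi\sim(-1)^{\deg\xi}T_\xi F_B$ for all
homogeneous $\xi\in X$.
\item[Positivity condition:] $\bar f\{F_V\hot1,F\}f\gtrsim0$ for all
$f\in C_0(M)$.
\end{description}
\end{thm}

Let $\nabla$ be an even hermitian connection on the $C_c^\infty(B)$-module
$\Gamma_c^\infty(M,\bE_V)$. The space $\Gamma_c^\infty(M,\bE)$ is spanned by
tensors $\xi\hot\eta$ of smooth compactly supported sections. On it we have the
odd symmetric operators $S=D_V\hot1$ and $L=1\hot_\nabla D_B$, the latter given
by
\begin{equation}\label{eq:lift}
L(\xi\hot\eta)=(-1)^{\deg\xi}\Big(\xi\hot D_B\eta
+\sum_k\nabla_{e_k}\xi\hot\sigma_B(e^k)\eta\Big).
\end{equation}
Here $(e_k)$ and $(e^k)$ are dual local frames of $TB$ and $T^*B$. As in
\cite[\S4]{vdD18}, it is understood that $L$ is a first-order differential
operator whose principal symbol anticommutes with that of $S$ at each covector.
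This is automatic if $\nabla_Y$ differentiates along a lift of the vector field
$Y$.

\begin{remark}
This convention is needed for $[S+L]$ to be defined, and it is used for that
purpose in \cite[Lemma 4.2]{vdD18}. For example, take flat Dirac operators on
$\R^2_y\times\R^2_b\to\R^2_b$, and let $\gamma$ be the grading of $\bE_V$. Adding
$\gamma\partial_{y_1}\otimes db_1$ to the trivial connection gives a hermitian
connection in the purely algebraic sense, for which $S+L$ is not elliptic.
\end{remark}

Finally, let $Z$ be any smooth odd self-adjoint endomorphism of $\bE$, possibly
unbounded, and set
\[
D=S+L+Z .
\]
The tensor sum is the case $Z=0$.

\begin{lem}\label{lem:estimate}
The operator $D$ is elliptic, and \eqref{eq:local} holds.
\end{lem}
\begin{proof}
For a covector $\omega\ne0$, the symbols $\sigma_S(\omega)$ and
$\sigma_L(\omega)$ are skew-adjoint and anticommute. So
$|\sigma_D(\omega)e|^2=|\sigma_S(\omega)e|^2+|\sigma_L(\omega)e|^2$. Either
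$\omega$ is non-zero on vertical vectors, and $\sigma_S(\omega)$ is invertible;
or $\omega=\pi^*\beta$, and $\sigma_L(\omega)=1\hot\sigma_B(\beta)$ is
invertible. This proves ellipticity.

Since the symbols anticommute, $W=\{S,L\}$ has order at most one. It is
vertical, because $[W,g]=\{D_V\hot1,1\hot\sigma_B(dg)\}=0$ for
$g\in C^\infty(B)$. Applying \eqref{eq:Garding} to $S$ and integrating over $B$,
we get $\|Ww\|\le C(\|w\|+\|Sw\|)$ for smooth $w$ supported in $K$. Therefore
\[
\Re\la Dw|Sw\ra=\|Sw\|^2+\tfrac12\la w|Ww\ra+\Re\la Zw|Sw\ra
\ge\|Sw\|^2-C'\|w\|\big(\|w\|+\|Sw\|\big),
\]
which gives \eqref{eq:local} with $c_K=C'+\frac12C'^2$.
\end{proof}

Section~\ref{sec:classes} now applies to each of $D_V$, $D_B$ and $D$. By
Lemma~\ref{lem:extension}, their classes are represented by the self-adjoint
operators
\[
F_V=F_{\hat D_V},\qquad F_B=F_{\hat D_B},\qquad F=F_{\hat D}.
\]
In particular, $[F,f]\sim0$ for $f\in C_0(M)$ and $[F_B,g]\sim0$ for
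$g\in C_0(B)$. We shall not need any compatibility between the three
extensions.

\begin{prop}[Connection condition]\label{prop:connection}
We have $FT_\xi\sim(-1)^{\deg\xi}T_\xi F_B$ for all homogeneous $\xi\in X$.
Consequently,
\begin{equation}\label{eq:commute}
\{k\hot1,F\}\sim0\qquad\text{for every odd compact operator $k$ on $X$.}
\end{equation}
\end{prop}
\begin{proof}
By density we may take $\xi\in\Gamma_c^\infty(M,\bE_V)$. Put
$\epsilon=(-1)^{\deg\xi}$. Choose real functions $f\in C_c^\infty(M)$ and
$g\in C_c^\infty(B)$ equal to $1$ near $\supp\xi$ and $\pi(\supp\xi)$
respectively. By \eqref{eq:lift}, for $\eta\in\Gamma_c^\infty(B,\bE_B)$ we have
\[
\hat DT_\xi\eta-\epsilon T_\xi\hat D_B\eta=R\eta ,
\]
where $R$ applies a smooth compactly supported bundle map to $\pi^*\eta$. Thus
$R\colon\mH_B\to\mH$ is bounded. The identity, including the assertion that
$T_\xi\eta\in\Dom\hat D$, extends by closure to $\eta\in\Dom D_B$. It then
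extends to $\eta\in\Dom\hat D_B$, because no term changes when $\eta$ is replaced
by $g\eta\in\Dom D_B$.

On $\mH\oplus\mH_B$ consider
\[
A=\begin{pmatrix}\hat D&0\\0&-\epsilon\hat D_B\end{pmatrix},\qquad
Q=\begin{pmatrix}0&T_\xi\\T_\xi^*&0\end{pmatrix},\qquad
a=\begin{pmatrix}f&0\\0&g\end{pmatrix}.
\]
For $y=(u,\eta)\in\Dom A$ we have $\Re\la Ay|Qy\ra=\Re\la u|R\eta\ra$. So
Lemma~\ref{lem:key} applies to both $Q$ and $-Q$, and yields
\[
\pm a\{F_A,Q\}a\le2\|R\|\,a(1+A^2)^{-1/2}a .
\]
The right-hand side is compact by Lemma~\ref{lem:extension}, so
$a\{F_A,Q\}a\sim0$. Its upper right entry is
$f(FT_\xi-\epsilon T_\xi F_B)g$, and since $fT_\xi=T_\xi=T_\xi g$, this equals
$FT_\xi-\epsilon T_\xi F_B$ modulo compact operators. The first claim follows.

Combining that claim with its adjoint gives
$FT_\xi T_\zeta^*\sim-T_\xi T_\zeta^*F$ whenever $\xi$ and $\zeta$ have opposite
degrees. The corresponding operators $\theta_{\xi,\zeta}$ span a dense subspace
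of the odd compact operators, which proves \eqref{eq:commute}.
\end{proof}

\begin{prop}[Positivity condition]\label{prop:positivity}
We have $\bar f\{F_V\hot1,F\}f\gtrsim0$ for all $f\in C_0(M)$.
\end{prop}
\begin{proof}
The operator $\hat S=\hat D_V\hot1$ is a self-adjoint extension of $S$, and
$F_{\alpha\hat S}=F_{\alpha\hat D_V}\hot1$ \cite[Chapter 9]{Lan95}. Functions in
$C_c^\infty(M)$ preserve $\Dom\hat D_V$ with bounded commutators, so they
preserve $\Dom\hat S$. Together with Lemma~\ref{lem:estimate}, this verifies
Assumption~\ref{ass:local}.

By density we may take $f\in C_c^\infty(M)$. For $\alpha>0$, the function
$x(1+x^2)^{-1/2}-\alpha x(1+\alpha^2x^2)^{-1/2}$ vanishes at infinity. So
$k_\alpha=\bar f(F_V-F_{\alpha\hat D_V})f$ is an odd compact operator on $X$, by
Lemma~\ref{lem:extension}. From \eqref{eq:commute} we get
\[
\bar f\{F_V\hot1,F\}f-\bar f\{F_{\alpha\hat S},F\}f\sim\{k_\alpha\hot1,F\}\sim0 .
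\]
Choose a real $\phi\in C_c^\infty(M)$ with $\phi f=f$. Then
$Ff\sim\phi F\phi f$ and $\bar fF\sim\bar f\phi F\phi$. Hence, by
Proposition~\ref{prop:local},
\[
\bar f\{F_V\hot1,F\}f\ \sim\ \bar f\{F_{\alpha\hat S},\phi F\phi\}f\ \ge\
-2c\alpha|f|^2 .
\]
Neither $c$ nor the left-hand side depends on $\alpha$. The positive cone of the
Calkin algebra is closed, so letting $\alpha\to0$ completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $\pi\colon M\to B$ be a surjective submersion of Riemannian manifolds. Let
$D_V$ be an odd symmetric vertically elliptic first-order differential operator
on $M$, such that $\ev_b(\Dom D_V^*)$ is a core for $(D_V)_b^*$ for every
$b\in B$. Let $D_B$ be an odd symmetric elliptic first-order differential
operator on $B$, and let $\nabla$ and $Z$ be as above. Then
\[
[D_V\hot1+1\hot_\nabla D_B+Z]=[D_V]\hot_{C_0(B)}[D_B]\in\KK(C_0(M),\C).
\]
In particular, \eqref{eq:main} holds.
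\end{thm}
\begin{proof}
The three classes are represented by $F$, $F_V$ and $F_B$. These operators
satisfy the hypotheses of Theorem~\ref{thm:CS}, by
Propositions~\ref{prop:connection} and~\ref{prop:positivity}.
\end{proof}

\section{Application to Dirac operators}\label{sec:Dirac}

Suppose that $\pi\colon M\to B$ is a Riemannian submersion, and that $M$ and $B$
are spin$^c$ and of even dimension, with Dirac operators $D_M$ and $D_B$. The
spinor bundle splits as $\bS_M\simeq\bS_V\hot\pi^*\bS_B$, compatibly with
Clifford multiplication. The vertical spinor bundle $\bS_V$ carries a fibrewise
Dirac operator $D_V$. Differentiation along horizontal lifts, corrected by half
the mean curvature, is a hermitian connection $\nabla$. These constructions are
local and can be found in \cite{KS18}. We recover the factorisation of
\cite[\S5]{vdD18}, without a separate perturbation argument.

\begin{coro}
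If $\ev_b(\Dom D_V^*)$ is a core for $(D_V)_b^*$ for every $b\in B$, then
\[
[D_M]=[D_V\hot1+1\hot_\nabla D_B]=[D_V]\hot_{C_0(B)}[D_B].
\]
\end{coro}
\begin{proof}
The operator $D_M$ and the tensor sum are odd and symmetric, and they have the
same principal symbol. Their difference is thus a smooth odd self-adjoint
endomorphism $Z$ (the curvature term computed in \cite{KS18,KS20}). Apply
Theorem~\ref{thm:main} with this $Z$ and with $Z=0$.
\end{proof}

\end{document}
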